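# A polynomial-time stochastic method for the ground-state reduced density matrix of strongly repulsive trapped bosons in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Monte Carlo method that computes the ground-state one-body reduced density matrix (RDM) of $D$ trapped bosons in one dimension to trace-norm error $\epsilon$, and prove that its cost is polynomial in $D$ and $1/\epsilon$. The repulsion must have a convex tail and a core that is either impenetrable or sufficiently strong. The trap is harmonic with an added barrier, whose total strength enters the cost through a separate factor. No trial function, spectral gap or mixing time is assumed. The result covers the Gaussian repulsion in harmonic and double wells studied by Buchman and Baer, above a stated coupling threshold. We also prove that their double-walker estimator needs exponentially many samples for these systems once its bins resolve the root-mean-square momentum.

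## I. Introduction

The RDM determines the density, momentum distribution and condensate fraction of a Bose gas. For strongly interacting trapped particles it is explicit only in special cases, such as impenetrable point bosons [2]. Buchman and Baer [1] treated a Gaussian repulsion using unguided diffusion Monte Carlo (DMC) with double walkers and stochastic permanents. From runs with $D\le32$ they estimated a cost of order $D^6$. Other tools include path-integral and worm algorithms [3], continuum matrix product states [4] and pair-correlated variational states [5]. To our knowledge, none has a proved polynomial cost for reaching a prescribed accuracy in these systems.

The closest rigorous results concern other problems. Crosson and Harrow [6] treat one-dimensional spin systems at positive temperature. Bravyi [7] analyzes a branching walk when it is supplied with a guiding function that dominates the ground state pointwise. Quantum algorithms find the ground-state energy of convex potentials [8]. The potential of Ref. [1] is not convex, even for a fixed ordering of the particles, because of the barrier and the rounded top of the repulsion.

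In this paper we prove a polynomial bound for the whole RDM in the presence of both features. We guide a branching walk with the exact ground state of an auxiliary convex problem. The guide is built from known tools: the log-concavity theorem of Brascamp and Lieb [9] and log-concave integration [10]. The estimator combines McMillan's displaced-particle ratio [11] with forward walking [12]. The new content is the control of the barrier, the penetrable core and the off-diagonal estimator at polynomial cost.

Section II gives the theorem, the algorithm and its analysis. Section III treats harmonic and double wells, and Section IV discusses the limitations. Three lemmas are proved in the appendices. No numerical results are reported.

## II. Method

### A. Basic notions

In oscillator units, the Hamiltonian of $D\ge2$ bosons with coordinates $x\in\mathbb R^D$ is

$$
H=-\tfrac12\nabla^2+\tfrac12|x|^2+\sum_i b(x_i)+\sum_{i<j}u(|x_i-x_j|). \tag{1}
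$$

Let $\Psi\ge0$ be its normalized ground state and $E$ its energy. The RDM per particle is

$$
\rho(q,\tilde q)=\int\Psi(q,y)\Psi(\tilde q,y)\,dy .
$$

Write $m(x)=\min_k(x_{k+1}-x_k)$ and $\mathcal C_s=\{x:m(x)>s\}$. We identify a symmetric function with $\sqrt{D!}$ times its restriction to the ordered sector $\mathcal C_0$, extended by zero. This preserves the $L^2$ norm $\|\cdot\|$. The letter $C$ denotes sufficiently large absolute constants.

Fix an accuracy $0<\epsilon\le1$. We make three assumptions, with known numbers $a,p\ge0$ and $A,B\ge1$.

**(A1) Tail.** On $(a,\infty)$, $u$ is nonnegative, nonincreasing and convex, and $u(a+s)\le As^{-p}$ for $0<s\le1$.

**(A2) Barrier.** The function $b\ge0$ is $A$-Lipschitz, and $\sum_i b(x_i)\le B$ on $\mathcal C_a$.

**(A3) Core.** The core is of one of two kinds.

- *Hard:* $H$ has Dirichlet conditions on $\mathcal C_a$.
- *Soft:* $a>0$, $u$ is bounded and nonincreasing on $[0,\infty)$, and for some $\ell>0$,

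$$
\mathcal S\equiv\int_{2a}^\infty\sqrt{(u(r)-3\mu)_+}\,dr\ \ge\ \ln\frac{D(1+1/a)}{\epsilon}+200B, \tag{2}
$$

$$
\mu=\frac1{2\ell^2}+8D^2\ell^2+B+Du(\ell).
$$

Here $\mu$ will bound the chemical potential, and $\mathcal S$ is a tunneling action.

**Theorem 1.** *Under (A1)–(A3), the algorithm of Section II B returns, with probability at least $4/5$, a histogram kernel $\hat\rho$ with*

$$\|\hat\rho-\rho\|_{\rm tr}\le\epsilon .$$

*Its number of operations is bounded by a polynomial in $D$, $1/\epsilon$, $A$, $1+a$ and $e^B$. The polynomial depends only on $p$.*

An operation is a real arithmetic step, an evaluation of $u$, $b$ or an elementary function, or a uniform random draw. The trace norm bounds the summed error of all occupation fractions. It also bounds the $L^1$ errors of the normalized density and momentum distribution.

The auxiliary problem is defined as follows. Set

$$
\eta=\frac{\epsilon}{100},\qquad \gamma=e^{-385B},\qquad \bar E=5D+D^3(a+2)^2+AD^2+B,\qquad \delta=\frac{\gamma\eta^2}{CD^3\bar E}.
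$$

For all real $r$, define

$$
u_\delta(r)=u\big(\max(r,a)+2\delta\big)+\kappa\,(a-r)_+,\qquad \kappa=A\delta^{-p-1}+\delta^{-4}.
$$

By (A1), the slope of $u$ beyond $a+2\delta$ has magnitude at most $u(a+\delta)/\delta\le\kappa$. Hence $u_\delta$ is convex. The potential

$$U(x)=\sum_{i<j}u_\delta(x_j-x_i)$$

is therefore nonnegative, convex and $\Lambda$-Lipschitz, with $\Lambda=D^2\kappa$. On $L^2(\mathbb R^D)$, without any symmetry constraint, let

$$
K_0=-\tfrac12\nabla^2+\tfrac12|x|^2+U,\qquad K=K_0+W,\qquad W=\min\Big(B,\sum_i b(x_i)\Big).
$$

Call their normalized positive ground states $\phi_0$ and $\phi$. Their ground-state energies differ by some $\lambda\in[0,B]$.

The guiding function is $\phi_0$. Put $\nu=\phi_0^2\,dx$, write $\|\cdot\|_s$ for norms in $L^s(\nu)$, and define

$$
\mathcal L=\tfrac12\nabla^2+\nabla\ln\phi_0\cdot\nabla,\qquad P_t=e^{t\mathcal L},\qquad Q_t=e^{t(\mathcal L-W+\lambda)},\qquad \varphi=\phi/\phi_0 .
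$$

Thus $P_t$ is the transition kernel of the guided diffusion. The operator $Q_t$ is a positive self-adjoint contraction of $L^2(\nu)$, and $Q_t\varphi=\varphi$.

**Lemma 1 (guide).** *The function $\ln\phi_0+|x|^2/2$ is concave and $\Lambda$-Lipschitz. At a cost polynomial in $D,\Lambda,t,|x|,|\tilde x|$ and $1/\eta'$, one can*

1. *sample $\nu$ or $P_t(x,\cdot)$ within total variation $\eta'$;*
2. *compute $\phi_0(\tilde x)/\phi_0(x)$ to relative error $\eta'$, with failure probability at most $\eta'$.*

**Lemma 2 (barrier).** *The spectral gap of $K$ is at least $\gamma$. Moreover, $\|\varphi\|_1\ge e^{-2B}$, and $\|Q_t1\|_4\le e^B$ for all $t\ge0$.*

**Lemma 3 (core).** *$E\le\bar E$ and $\|\phi-\Psi\|\le\eta$.*

### B. Algorithm for the reduced density matrix

The projection time, work limit, window and sample number are

$$
T=\frac{2B+\ln(1/\eta)}{\gamma},\qquad J=\left\lceil\big(256BTe^{33B}\eta^{-3}\big)^2\right\rceil,
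$$

$$
R=\left\lceil\sqrt{2\bar E}/\eta\right\rceil,\qquad M=\left\lceil CR^6J^4e^{8B}/\eta^2\right\rceil .
$$

Divide $[-R,R]$ into $2R^2$ bins of width $h=1/R$. Matrices are written in the orthonormal basis of normalized bin indicators.

1. **Guided walk.** A walk from $x$ with birth rate $\lambda_R\le2B$ starts with one walker at $x$. Walkers move independently by $P_t$, and each carries a Poisson clock of rate $3B$. When its clock rings, a walker dies with probability $W/(3B)$, splits in two with probability $\lambda_R/(3B)$, and otherwise continues. The walk returns the number of walkers at time $T$. If more than $J$ rings occur in total, it stops and returns zero. Positions are needed only at ring times.

2. **Tuning the birth rate.** Try $\lambda_R=0,1/T,2/T,\dots$ in turn. For each value, average $M$ walks started from independent samples of $\nu$. Keep the first value whose average is at least $1/2$. Abort if $\lambda_R$ exceeds $2B$.

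3. **Displacing one particle.** Draw $X$ from $\nu$, a uniform index $j$, and a uniform point $\tilde q\in[-R,R]$. Put $q=X_j$. If $X\notin\mathcal C_0$ or $|q|>R$, record the zero matrix. Otherwise replace $X_j$ by $\tilde q$ and sort the coordinates to obtain $\tilde X$. Run independent walks from $X$ and $\tilde X$, with results $N$ and $\tilde N$. Record the matrix whose only nonzero entry, in the bins of $(q,\tilde q)$, is

$$
w=\frac{2R}{h}\,\frac{\phi_0(\tilde X)}{\phi_0(X)}\,N\tilde N. \tag{3}
$$

4. **Forming the RDM.** Average $M$ independent repetitions of step 3. Symmetrize the result and divide it by its trace.

### C. Statistics and validation

We now prove Theorem 1. Until the last paragraph of the proof, the operations of Lemma 1 are treated as exact.

**Population fluctuations.** Let $N_t^*$ be the population without the work limit. Its mean from a starting point $x$ is

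$$n_t(x)=e^{(\lambda_R-\lambda)t}Q_t1(x).$$

As in the second-moment analysis of Ref. [7], we classify pairs of survivors by the time their ancestors split. This gives

$$
\mathbb E_x(N_T^*)^2=n_T(x)+2\lambda_R\int_0^Te^{(\lambda_R-\lambda)s}\,Q_s(n_{T-s}^2)(x)\,ds. \tag{4}
$$

Put $z=\|n_T\|_1$ and suppose for now that $z\le3$. The spectral theorem and Lemma 2 give

$$e^{-4B}\le\|\varphi\|_1^2\le\|Q_T1\|_1\le1 .$$

It follows that, for all $t\le T$,

$$
e^{(\lambda_R-\lambda)t}\le e^{6B},\qquad \|n_t\|_4\le e^{7B}.
$$

In particular $\lambda_R\le B+6B/T\le2B$.

Integrating (4) against $\nu$ and using $\|Q_s(n^2)\|_1\le\|n\|_4^2$, we find

$$\mathbb E_\nu(N_T^*)^2\le5BTe^{20B}.$$

The expected number of rings, starting from $\nu$, is at most $3BTe^{6B}$. Neither bound depends on $D$.

**The work limit.** Let $\bar n(x)$ be the mean returned by step 1, so that $0\le\bar n\le n_T$. The Cauchy–Schwarz and Markov inequalities give

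$$\|n_T-\bar n\|_1\le4BTe^{13B}J^{-1/2}.$$

Hölder's inequality in the form

$$
\|g\|_2^3\le\|g\|_1\|g\|_4^2 \tag{5}
$$

and the choice of $J$ then yield

$$
\|n_T-\bar n\|_2\le\eta e^{-2B}/4. \tag{6}
$$

**Tuning.** While $z\le3$, the bias of each average in step 2 is below $1/8$ by (6). A walk returns at most $J+1$, and at most $2BT+1$ rates are tried. By Chebyshev's inequality, all statistical errors are below $1/8$, except with probability $1/20$.

Initially $z\le1$. A rejected rate has $z<3/4$, and the next rate multiplies $z$ by $e$. By induction, $z\le3$ at every rate reached. Hence step 2 does not abort, and it stops with $z\ge1/4$.

At the accepted rate, define

$$\theta=e^{(\lambda_R-\lambda)T}\|\varphi\|_1\ge z\|\varphi\|_1\ge e^{-2B}/4 .$$

The spectral gap gives $\|n_T/\theta-\varphi\|_2\le e^{2B-\gamma T}=\eta$. Let $\psi$ be the symmetric function corresponding to the restriction of $\phi_0\bar n$ to $\mathcal C_0$. Combining this estimate with (6) and Lemma 3,

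$$
\|\psi/\theta-\Psi\|\le3\eta. \tag{7}
$$

**Mean of the histogram.** Let $\psi_0(x)=\phi_0(\operatorname{sort}x)/\sqrt{D!}$. On the event $X\in\mathcal C_0$, list the coordinates other than $q$ in random order as $y$. Then $(q,y)$ has subprobability density $\psi_0^2$. By (3), the mean entry for bins $I,\tilde I$ is

$$
\frac1h\int_Idq\int_{\tilde I}d\tilde q\int\psi(q,y)\psi(\tilde q,y)\,dy .
$$

The mean matrix is therefore the one-body partial trace of $|\Pi\psi\rangle\langle\Pi\psi|$, where $\Pi$ projects the first coordinate onto the bin functions.

The Poincaré inequality in each bin gives

$$
\|(1-\Pi)\Psi\|^2\le h^2\|\partial_1\Psi\|^2+R^{-2}\|x_1\Psi\|^2\le2\bar E/R^2\le\eta^2 .
$$

With (7), this yields $\|\Pi\psi/\theta-\Psi\|\le4\eta$. Partial traces contract the trace norm. So the mean matrix, divided by $\theta^2$, lies within $4\eta(2+4\eta)\le9\eta$ of $\rho$.

**Variance of the histogram.** The squared ratio in (3) has mean at most

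$$
\int_{-R}^Rdq\int_{-R}^R\frac{d\tilde q}{2R}\int\psi_0(q,y)^2\,\frac{\psi_0(\tilde q,y)^2}{\psi_0(q,y)^2}\,dy\le1 .
$$

Thus $\mathbb Ew^2\le4R^4(J+1)^4$. For a matrix of size $2R^2$, the squared trace norm is at most $2R^2$ times the squared Frobenius norm. The mean squared trace-norm fluctuation of the average is therefore at most $8R^6(J+1)^4/M$. Except with probability $1/20$, the fluctuation is below $\eta\theta^2$.

**Inexact operations.** The work limit bounds the number of calls to Lemma 1 by a deterministic polynomial $n_c$. Run each call with $\eta'=\eta/(CRn_c)$. Except with probability $1/20$, all samples can be coupled to exact ones and all ratios have relative error at most $\eta'$. Since the scores are nonnegative, each matrix entry then has relative error at most $\eta'$. This adds at most $\eta\theta^2$ in trace norm.

The cost of a call also depends on the size of its argument. By Lemma 1, an exact move from $x$ returns $e^{-t}x$ plus a vector of mean length at most $\Lambda+\sqrt D$. The same bound holds for the mean length of a sample of $\nu$. Except with probability $1/20$, all positions therefore have length at most $R+20n_c(\Lambda+\sqrt D)$. We abort if this fails, which makes the total cost polynomial.

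The four failure probabilities sum to $1/5$. Outside these events, the average divided by $\theta^2$ is within $11\eta$ of $\rho$. Symmetrization does not increase this error. Normalization raises it to at most $22\eta/(1-11\eta)<\epsilon$. ∎

### D. Comparison with the double-walker estimator

In the ideal limit of Ref. [1], the two halves of a double walker are independent, each with density proportional to $\Psi$. One coordinate is removed from each half, and both must lie in the histogram window. The permanent is nonzero only if the remaining coordinates can be paired at distances at most $h/2$.

**Proposition 2.** *Assume (A1)–(A3), and let $k^2=1+\|\nabla\Psi\|^2/D$. For bin width $h$ and a window of length $L$, the probability that such a double walker contributes to the histogram is at most*

$$2D^2\,(L/h)\,(hk/2)^D .$$

*Proof.* Sort both halves. If an admissible pairing exists, the order-preserving pairing is also admissible. For each of the $D^2$ choices of removed ranks, the indicator of this event is an integral kernel with row and column integrals at most $Lh^{D-1}$. Its operator norm obeys the same bound. The probability is thus at most

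$$D^2Lh^{D-1}\Big/\Big(\int_{\mathcal C_0}\Psi\Big)^2 .$$

For normalized $f\ge0$ in $H^1(\mathbb R^D)$, Jensen's inequality and the Euclidean logarithmic Sobolev inequality [13] give, in that order,

$$
\Big(\int f\Big)^2\ge\exp\Big(-\int f^2\ln f^2\Big)\ge\Big(\frac{\pi eD}{2\|\nabla f\|^2}\Big)^{D/2}.
$$

For a hard core take $f=\Psi$. For a soft core take the function $f=\chi\Psi/\|\chi\Psi\|$ at the end of Appendix C. By (C3), it satisfies $\|\nabla f\|\le1.01k\sqrt D$ and $\int\Psi\ge2^{-1/2}\int f$. The claim follows because $\sqrt{\pi e/2}>2.02$. ∎

Whenever $hk$ stays below a constant smaller than $2$, and the number of bins is polynomial, exponentially many double walkers are needed to obtain one nonzero score.

Reference [1] recommends bins of the order of the particle spacing, or a fraction of it. For impenetrable point bosons in a harmonic well, $k^2=1+D/2$ and the central spacing is asymptotically $\pi/\sqrt{2D}$. At this bin width the bound is a polynomial times $(\pi/4)^D$. The proposition says nothing about bins with $hk\ge2$.

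## III. Applications

In oscillator units the model of Ref. [1] is

$$
u(r)=u_0e^{-r^2/2\alpha_1^2},\qquad u_0=\frac{\alpha_0}{\sqrt{2\pi}\,\alpha_1},\qquad b(q)=V_be^{-q^2/2\sigma_b^2}.
$$

**Corollary 3.** *Let $\alpha_1\le1$ and $B=1+V_b(2+\sqrt{2\pi}\,\sigma_b/\alpha_1)$. Theorem 1 applies to this model whenever*

$$
\alpha_0\alpha_1\ge C\left[(D\alpha_1^2)^2\ln D+\Big(B+\ln\frac{D}{\alpha_1\epsilon}\Big)^2\right]. \tag{8}
$$

*Proof.* The Gaussian is convex beyond $a=\alpha_1$, so we take $p=0$ and $A=1+u_0+V_b/\sigma_b$.

Consider a configuration in $\mathcal C_a$. On each side of the origin, the nearest particle contributes at most $V_b$ to the barrier energy. The others together contribute at most $a^{-1}\int_0^\infty b$. This proves (A2).

For (A3), choose $\ell^2=1/D+2\alpha_1^2\ln u_0$. Then $u(\ell)\le1$, and

$$\mu\le10D+B+16D^2\alpha_1^2\ln u_0 .$$

Condition (8) makes $u_0$ at least a large multiple of $D^2\alpha_1^2\ln D+B^2\alpha_1^{-2}\ln^2D$, or of the smaller quantity that we actually use,

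$$D^2\alpha_1^2\ln D+\alpha_1^{-2}(B+\ln D),$$

according as $B$ is bounded or arbitrary. Since $D^2\alpha_1^2+\alpha_1^{-2}\ge2D$, it follows that $u_0$ exceeds a large multiple of $D+B$. Since $t/\ln t$ increases for $t\ge e$ and $D^2\alpha_1^2\le D^2$, it also follows that $u_0/\ln u_0$ exceeds a large multiple of $D^2\alpha_1^2$.

For large enough $C$ we therefore have $u(3\alpha_1)=e^{-9/2}u_0\ge6\mu$. Integrating over $[2\alpha_1,3\alpha_1]$ gives

$$\mathcal S\ge\alpha_1\sqrt{u_0}/14 ,$$

and (2) follows from (8). ∎

### A. Harmonic-well trap

Without a barrier, $B=1$. Take a range $\alpha_1=D^{-1/2}$, comparable to the particle spacing of the fermionized gas. Condition (8) becomes

$$\alpha_0\ge C\sqrt D\,\ln^2(D/\epsilon).$$

For contact interactions, strong correlations set in at $\alpha_0\sim\sqrt D$ [14]. The threshold is thus within a squared logarithm of that scale.

No threshold is needed for impenetrable particles. Theorem 1 covers hard rods with any tail satisfying (A1). With $a=0$, it covers $u=c/r^p$ for every fixed $p\ge1$ and every $c>0$, including the Coulomb, dipolar and van der Waals repulsions.

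### B. Double-well trap

For a fixed core diameter $a>0$, the bound $B=1+V_b(2+\sqrt{2\pi}\sigma_b/a)$ does not depend on $D$. Every fixed barrier, however high or wide, then changes the cost only by a constant factor. The cost remains polynomial if $B$ grows like $\ln D$.

For hard cores this holds at every interaction strength. For the Gaussian repulsion with fixed $\alpha_1$, $V_b$ and $\sigma_b$, it holds once $\alpha_0$ exceeds a constant multiple of $D^2\ln D+\ln^2(1/\epsilon)$. Only (A2) is used, so asymmetric and multiple barriers are also allowed.

## IV. Summary and Discussion

We have proved that the ground-state RDM of a class of strongly repulsive trapped Bose gases can be computed in polynomial time. The bound includes the errors from sampling, time steps, finite projection time and binning. It replaces the empirical cost estimate of Ref. [1] by a guarantee, for systems in which the double-walker estimator with fine bins is exponentially expensive.

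The result has several limits.

- The polynomial has degree much larger than six, and the constants are far from optimal. We claim no practical speedup at small $D$.
- The Gaussian coupling must grow with $D$ as in (8). Moderate coupling, including the parameter values simulated in Ref. [1], is not covered.
- The cost is exponential in $B$. For point cores, a fixed barrier gives $B$ proportional to $D$.
- The argument relies on ordering the particles and is restricted to one dimension.

A polynomial bound for a finite-range repulsion at moderate coupling remains open.

## Appendix A: The guiding function

We use the following result [10]. Let $\mathcal U$ be a convex $L$-Lipschitz function on $\mathbb R^n$ that can be evaluated. The density proportional to

$$e^{-|z|^2/2-\mathcal U(z)} \tag{A.1}$$

can be sampled within total variation $\eta'$. Its integral can be computed with relative error and failure probability at most $\eta'$. Both tasks have cost polynomial in $n$, $L$ and $1/\eta'$.

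We also need an elementary comparison. If $\mathbb P'=e^{-f}\mathbb P/Z$ are probability measures and $d=\mathbb E|f|+\mathbb E'|f|$, then

$$
|\ln Z|\le d,\qquad \|\mathbb P-\mathbb P'\|_{\rm TV}\le\sqrt d. \tag{A.2}
$$

Indeed, the two relative entropies are $\mathbb Ef+\ln Z$ and $-\mathbb E'f-\ln Z$. Both are nonnegative and their sum is at most $d$. Pinsker's inequality completes the argument.

**Concavity.** Let $\xi_s$ be the diffusion with drift $-\xi_s$ and unit noise, started at $x$. Put

$$G=e^{-|x|^2/2},\qquad F_t(x)=\mathbb E\,e^{-\int_0^tU(\xi_s)ds}.$$

By the Feynman–Kac formula, $e^{-tK_0}G=e^{-tD/2}GF_t$. The path is $e^{-s}x$ plus a linear function of the noise, so $\ln F_t$ is $\Lambda$-Lipschitz. It is also concave: marginals of log-concave functions are log-concave [9], and we apply this to Riemann sums and pass to the limit.

Letting $t\to\infty$ gives $\phi_0=GF$, with $\ln F$ concave and $\Lambda$-Lipschitz. This is the first assertion of Lemma 1.

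**Finite projection time.** Let $\mathbb P_t^x$ be the path law weighted by $e^{-\int_0^tU}$ and normalized. By the Doob transform, it is a diffusion with drift $-\xi+\nabla\ln F_{t-s}(\xi)$ at time $s$. By concavity, two copies driven by the same noise and started at $x,x'$ end at distance at most $e^{-t}|x-x'|$.

The eigenvalue equation gives $F(x)/F_t(x)\propto\mathbb E_t^xF(\xi_t)$, with a constant independent of $x$. Consequently,

$$
\ln(F/F_t)\ \text{ is }\ \Lambda e^{-t}\text{-Lipschitz}. \tag{A.3}
$$

**Time steps.** Replace the time integral by a right-endpoint Riemann sum of mesh at most $\tau\le1$, and call the resulting function $F_t^\tau$. The logarithm of the conditional expectation of the remaining weight is $\Lambda(1+\tau)$-Lipschitz in the current position. Both weighted path laws therefore have drift $-\xi+\beta$ with $|\beta|\le2\Lambda$.

Put $r_x=|x|+2\Lambda+\sqrt D$. Any such diffusion satisfies

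$$\mathbb E|\xi_s|\le r_x,\qquad \mathbb E|\xi_s-\xi_{s'}|\le3r_x\sqrt\tau\quad\text{for }|s-s'|\le\tau .$$

Thus (A.2) applies to the continuous and discretized weights, with

$$
Z=F_t^\tau(x)/F_t(x),\qquad d\le6\Lambda t\,r_x\sqrt\tau. \tag{A.4}
$$

In terms of standard Gaussian increments, the discretized law has the form (A.1), with $L\le\Lambda t$.

**The operations.** Choose an auxiliary time $S$.

For the ratio, compute $GF_S^\tau$ at $x$ and $\tilde x$. By (A.3) and (A.4), the systematic error in its logarithm is at most

$$\Lambda e^{-S}|x-\tilde x|+6\Lambda S(r_x+r_{\tilde x})\sqrt\tau .$$

For $P_t(x,\cdot)$, sample the discretized version of $\mathbb P_{t+S}^x$ on a grid containing $t$, and return $\xi_t$. Before discretization, this marginal has density proportional to $F_S/F$ relative to $P_t(x,\cdot)$. So (A.2) applies with $d\le2\Lambda e^{-S}r_x$. The discretization error is controlled by (A.4).

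For $\nu$, sample the density proportional to $(GF_S^\tau)^2$. After rescaling $x$, this is a marginal of a density of the form (A.1) in $x$ and two sets of increments. Both it and $\nu$ are stationary laws of diffusions with drift $-x+\beta$, $|\beta|\le2\Lambda$. Both therefore have $\mathbb E|x|\le r_0$. By (A.3) and (A.4), the comparison (A.2) applies with

$$d\le C\Lambda r_0\,(e^{-S}+S\sqrt\tau).$$

In each case, a logarithmic $S$ and an inverse-polynomial $\tau$ give the required accuracy. This proves Lemma 1. ∎

## Appendix B: The barrier

Gross has proved dimension-free gap bounds for perturbations of hypercontractive Schrödinger operators, and Aida related gaps to uniform positivity [15]. We give a short argument in the same spirit for bounded $W$.

By Lemma 1, $-\ln\phi_0^2-|x|^2$ is convex. The Bakry–Émery criterion then implies forward and reverse hypercontractivity [16]. For $g\ge0$ and $e^{2t}\ge(s'-1)/(s-1)$, these state that

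$$\|P_tg\|_{s'}\le\|g\|_s\quad(1<s<s'),\qquad \|P_tg\|_{s'}\ge\|g\|_s\quad(s'<s<1).$$

In particular, $\|P_1g\|_4\le\|g\|_2$ and $\|P_1g\|_{-1}\ge\|g\|_{1/2}$.

Take $f,g\ge0$ with $\|f\|_2,\|g\|_2\le1$. The reverse Hölder inequality, together with $\|g\|_1^3\le\|g\|_{1/2}\|g\|_2^2$, gives

$$
\langle f,P_1g\rangle_\nu\ge\|f\|_{1/2}\|g\|_{1/2}\ge\|f\|_1^3\|g\|_1^3. \tag{B1}
$$

Since $|W-\lambda|\le B$, the Feynman–Kac formula gives $e^{-Bt}P_tg\le Q_tg\le e^{Bt}P_tg$ for $g\ge0$. Hence

$$\|Q_1g\|_4\le e^B\|g\|_2 .$$

Taking $g=Q_{t-1}1$ proves $\|Q_t1\|_4\le e^B$ for $t\ge1$. For $t\le1$ the bound holds pointwise. Taking $g=\varphi$ and using (5) gives $\|\varphi\|_1\ge e^{-2B}$.

The spectrum of $K$ is discrete. Let $\Delta$ be its gap, which we may assume is at most $1$. Choose a real $f$ orthogonal to $\varphi$, with $\|f\|_2=1$ and $Q_1f=e^{-\Delta}f$. Then $\|f\|_4\le e^{2B}$, and (5) gives $\|f\|_1\ge e^{-4B}$. By (B1),

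$$
\langle|f|,\varphi\rangle_\nu=\langle|f|,Q_1\varphi\rangle_\nu\ge e^{-19B}.
$$

The positive and negative parts $f_\pm$ have equal overlap with $\varphi$. So $\|f_\pm\|_2\ge e^{-20B}$, and (5) gives $\|f_\pm\|_1\ge e^{-64B}$. A second use of (B1) yields

$$
\Delta\ge1-e^{-\Delta}\ge\langle|f|,Q_1|f|\rangle_\nu-\langle f,Q_1f\rangle_\nu=4\langle f_+,Q_1f_-\rangle_\nu\ge e^{-385B}.
$$

This proves Lemma 2. ∎

## Appendix C: The core

If $\Phi$ is the ground state of a Schrödinger operator $H'$ with energy $E'$, and $\chi$ is bounded and Lipschitz, integration by parts gives

$$
\langle\chi\Phi,(H'-E')\chi\Phi\rangle=\tfrac12\int|\nabla\chi|^2\Phi^2. \tag{C1}
$$

**Hard core.** Let $H_a$ be the operator (1) with Dirichlet conditions on $\mathcal C_a$. Let $E_a$ and $E_K$ be the ground-state energies of $H_a$ and $K$.

Placing the particles in unit intervals separated by gaps of length $a+1$ shows that $E_a\le\bar E$. For either kind of core, $E\le E_a$. Since $u_\delta\le u$ on $(a,\infty)$, we have $K\le H_a$ on the form domain of $H_a$, and so $E_K\le E_a$.

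For a bound in the other direction, note that $U\ge\delta^{-3}$ wherever $m<a-\delta$. This set has $\phi^2$-mass at most $\bar E\delta^3$. Let $\chi$ rise linearly from $0$ at $m=a-2\delta$ to $1$ at $m=a-\delta$. By (C1), the normalized function $\chi\phi$ has $K$-energy at most $E_K+2\bar E\delta$.

Translate this function by $x_k\mapsto x_k+4k\delta$. Its support then lies in $\mathcal C_a$. A signed separation $r$ becomes at least $\max(r,a)+2\delta$, so the new pair energy is at most $u_\delta(r)$. The translation has length at most $4\delta D^{3/2}$, and it raises the harmonic and barrier energies by at most $C\delta D^3\bar E$. By the choice of $\delta$,

$$E_a-E_K\le\gamma\eta^2/16 .$$

The gap of $K$ now gives, for every normalized $f\ge0$ in the form domain of $H_a$,

$$
\|f-\phi\|^2\le\frac2\gamma\big(\langle f,H_af\rangle-E_K\big)\le\frac{\eta^2}8+\frac2\gamma\big(\langle f,H_af\rangle-E_a\big). \tag{C2}
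$$

For a hard core, taking $f=\Psi$ proves Lemma 3.

**Soft core: chemical potential.** Let $\Psi_n$ and $\mathcal E_n$ be the ground state and energy of $n$ particles, with $\mathcal E_0=0$. The unconstrained ground state is symmetric, so trial functions need no symmetry. We use a nearest-neighbor trial function in the manner of Dyson [17].

Put $L=4D\ell$. For $n<D$, let $d$ be the distance from a new coordinate $y$ to the set consisting of $x_1,\dots,x_n$ and the complement of $(-L,L)$. Take the trial function $\Psi_n g$, where

$$g=\min\big(1,(d/\ell-1)_+\big).$$

For each $x$, the set of $y$ with $g=1$ has length at least $L$. The set with $0<g<1$ has length at most $L/2$, and $|\nabla g|^2\le2/\ell^2$ there. Wherever $g>0$, the added potential energy is at most $L^2/2+B+Du(\ell)$. Applying (C1) in the variables $x$ gives

$$\mathcal E_{n+1}-\mathcal E_n\le\mu .$$

**Soft core: penetration.** Dropping nonnegative terms, and writing $r=|x_1-x_2|$, we obtain

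$$H\ge\mathcal E_{D-2}+u(r)\ge E-2\mu+u(r).$$

Following Agmon [18], insert into (C1) the weight

$$\zeta(r)=\exp\int_r^\infty\sqrt{(u-3\mu)_+}\,dr' .$$

It is bounded and Lipschitz, because $u$ is bounded and $u(\ell)<3\mu$. The result is

$$
\int\big[u-2\mu-(u-3\mu)_+\big]\,\zeta^2\Psi^2\le0 .
$$

Where $u>3\mu$, the bracket equals $\mu$. Elsewhere it is at least $-2\mu$, and $\zeta=1$. Hence $\int_{u>3\mu}\zeta^2\Psi^2\le2$.

For $r\le2a$ we have $u>3\mu$ and $\zeta\ge e^{\mathcal S}$. Summing over pairs and using (2), the probability that any two particles are within $2a$ satisfies

$$
P_{\rm core}\le D^2e^{-2\mathcal S}\le\frac{\epsilon^2e^{-400B}}{(1+1/a)^2}. \tag{C3}
$$

Finally, let $\chi$ rise linearly from $0$ at $m=a$ to $1$ at $m=2a$, and put $f=\chi\Psi/\|\chi\Psi\|$. Then

$$\|f-\Psi\|\le2\sqrt{P_{\rm core}}\le\eta/2 .$$

By (C1), $\langle f,H_af\rangle\le E_a+2P_{\rm core}/a^2$. Equations (C2) and (C3) then give $\|f-\phi\|\le\eta/2$. This completes the proof of Lemma 3. ∎
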